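\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\tikzset{vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6mm,font=\small}}

\begin{document}
\title{A two-step disproof of Steinberg's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohen-Addad, Hebdige, Kr\'al', Li and Salgado showed that a planar graph without $4$-cycles and $5$-cycles
need not be $3$-colorable. We give a simpler proof.
\end{abstract}

\section{Introduction}

Steinberg's Conjecture stated that three colors suffice for every planar graph without $4$-cycles and $5$-cycles;
its history can be found in~\cite{bib-borodin13,bib-steinberg93}.
Three colors do suffice if $6$-cycles and $7$-cycles are excluded as well, by a theorem of Borodin et al.~\cite{bib-borodin05+}.
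The conjecture itself was refuted in 2016 by Cohen-Addad et al.~\cite{bib-cohen17+}.

Their proof starts from a $15$-vertex gadget with three contact vertices,
at mutual distances $3$, $3$ and $4$, that cannot all be colored alike.
Three copies of it are combined into a second gadget, in which all three distances are $4$.
Four copies of the second gadget are then combined into a counterexample with $166$ vertices.
The second gadget is needed because, in the last step,
two pairs of contact vertices of each copy have a common neighbor outside the copy.

We show that the second gadget can be dispensed with.
We attach six copies of the first gadget to four disjoint triangles, joined in a tree-like way,
and to one further vertex that has no neighbor on these triangles.
Only one pair of contact vertices of each copy is then close outside the copy, so one long distance is enough.
This leaves a single gluing to be checked instead of two, and it halves the number of copies.

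The gadget and its properties (Lemma~\ref{lm-gadget}) are due to Cohen-Addad et al.~\cite[Lemma~1]{bib-cohen17+}.
We prove them in full, replacing the inspection of cycles by an observation about the truncated tetrahedron.
The idea of following one color through a sequence of triangles also comes from~\cite{bib-cohen17+}.
Our graph can be viewed as $K_4$ with three edges replaced by subgraphs that force their ends to differ in color,
a device that goes back at least to Havel~\cite{bib-havel69}.
It has $85$ vertices. A counterexample of this order is mentioned, without a description or proof, in~\cite{bib-cohen17+};
we do not know whether it is the same graph, and we claim no new bound on the order.

\section{Counterexample}

The gadget $H$ consists of a path $p_1p_2\cdots p_6$, a triangle $s_1s_2s_3$,
and six further vertices with the following neighborhoods:
\begin{align*}
N(r_1)&=\{s_1,p_2,p_3\}, & N(r_2)&=\{s_2,p_4,p_5\}, & N(r_3)&=\{s_3,p_6,p_1\},\\
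N(a)&=\{p_3,p_4\},       & N(b)&=\{p_1,p_2\},       & N(c)&=\{p_5,p_6\}.
\end{align*}
We call $a$, $b$ and $c$ its \emph{contact vertices}.
Figure~\ref{fig-gadget} shows a plane drawing of $H$ with all three on the outer face.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.4]
\foreach \i in {1,...,6} {\node[vx] (p\i) at (\i,0) {$p_{\i}$};}
\node[vx,very thick] (b) at (1.5,0.8) {$b$};
\node[vx,very thick] (a) at (3.5,0.8) {$a$};
\node[vx,very thick] (c) at (5.5,0.8) {$c$};
\node[vx] (r1) at (2.5,-0.7) {$r_1$};
\node[vx] (r2) at (4.5,-0.7) {$r_2$};
\node[vx] (r3) at (3.5,-2.7) {$r_3$};
\node[vx] (s1) at (3.1,-1.2) {$s_1$};
\node[vx] (s2) at (3.9,-1.2) {$s_2$};
\node[vx] (s3) at (3.5,-1.85) {$s_3$};
\draw (p1)--(p2)--(p3)--(p4)--(p5)--(p6);
\draw (p1)--(b)--(p2) (p3)--(a)--(p4) (p5)--(c)--(p6);
\draw (p2)--(r1)--(p3) (p4)--(r2)--(p5) (p6)--(r3)--(p1);
\draw (r1)--(s1) (r2)--(s2) (r3)--(s3) (s1)--(s2)--(s3)--(s1);
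\end{tikzpicture}
\end{center}
\caption{The gadget $H$.}
\label{fig-gadget}
\end{figure}

\begin{lemma}
\label{lm-gadget}
The graph $H$ contains neither a $4$-cycle nor a $5$-cycle.
Any two contact vertices are at distance at least three, and $b$ and $c$ are at distance at least four.
Every $3$-coloring of $H$ uses at least two colors on the contact vertices.
\end{lemma}

\begin{proof}
Deleting the contact vertices and adding the edge $p_6p_1$ gives the truncated tetrahedron $T$.
It consists of the four triangles $s_1s_2s_3$, $r_1p_2p_3$, $r_2p_4p_5$, $r_3p_6p_1$
and a perfect matching $M$ with exactly one edge between any two of them.
A cycle of $T$ that uses an edge of $M$ therefore uses at least three, and so has at least six vertices.
The two neighbors of each contact vertex are joined by an edge of $M$.
Bypassing contact vertices along these edges turns any cycle of $H$ other than a triangle
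into a cycle of $T$ that is no longer and uses an edge of $M$. This proves the first claim.

The contact vertices are pairwise non-adjacent and have disjoint neighborhoods,
and no edge of $H$ joins $N(b)$ to $N(c)$. This proves the second claim.

Finally, suppose that a $3$-coloring gives $a$, $b$ and $c$ the color $\gamma$.
Then $\gamma$ is missing from the path $p_1\cdots p_6$.
Some $s_i$ has color $\gamma$, so $r_i$ does not.
But $r_i$ closes a cycle of length three or seven with a part of the path,
and only two colors appear on this odd cycle, a contradiction.
\end{proof}

The counterexample is assembled directly from $H$.

\begin{theorem}
\label{thm-main}
Some planar graph without $4$-cycles and $5$-cycles has no $3$-coloring.
\end{theorem}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.05]
\foreach \t in {90,210,330} {
  \begin{scope}[rotate=\t]
  \fill[black!20] (0:0.8)--(24:1.9)--(14:2.9)--(22:4) arc (22:48:4) --cycle;
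  \fill[black!20] (0:0.8)--(-24:1.9)--(-14:2.9)--(-22:4) arc (-22:-48:4) --cycle;
  \node at (33:3) {$H$};
  \node at (-33:3) {$H$};
  \end{scope}
}
\draw[dashed] (0,0) circle (4);
\node at (30:4.3) {$a$};
\foreach \i/\t/\u/\v in {1/90/76/104,2/210/196/224,3/330/316/344} {
  \node[vx] (x\i) at (\t:0.8) {$x_{\i}$};
  \node[vx] (y\i) at (\t:2) {$y_{\i}$};
  \node[vx] (z\i) at (\u:2.9) {$z_{\i}$};
  \node[vx] (w\i) at (\v:2.9) {$z'_{\i}$};
  \draw (x\i)--(y\i)--(z\i)--(w\i)--(y\i);
}
\draw (x1)--(x2)--(x3)--(x1);
\end{tikzpicture}
\end{center}
\caption{The graph $G$. Solid lines are the edges of $F$.
         Shrinking the dashed circle to the single vertex $a$ gives a drawing on the sphere.}
\label{fig-main}
\end{figure}

\begin{proof}
Let $F$ consist of an isolated vertex $a$, a triangle $x_1x_2x_3$ and, for $i=1,2,3$,
a triangle $y_iz_iz'_i$ and the edge $x_iy_i$.
For each $i$ and each $z\in\{z_i,z'_i\}$, add a copy of $H$
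whose contact vertices $a$, $b$, $c$ are identified with $a$, $x_i$, $z$, respectively.
Call the resulting graph $G$; it has $13+6\cdot 12=85$ vertices.
As the contact vertices lie on the outer face of $H$,
each copy, reflected if necessary, can be drawn in its own gray region of Figure~\ref{fig-main}.
Thus $G$ is planar.

Suppose that $C$ is a $4$-cycle or a $5$-cycle of $G$.
It does not lie in $F$, whose only cycles are triangles, and by Lemma~\ref{lm-gadget} it does not lie in one copy of $H$.
Cutting $C$ at the vertices of $F$ therefore splits it into edges of $F$ and
at least one path that joins two contact vertices within a copy of $H$.
Each such path has length at least three, so there is exactly one, and the rest of $C$ is a path in $F$.
Since $a$ is isolated in $F$, the common ends of these two paths are the vertices $b=x_i$ and $c=z$ of the copy.
They are at distance at least four in the copy and at distance two in $F$.
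Hence $C$ has at least six edges, a contradiction.

Now suppose that $G$ is $3$-colored, with $a$ receiving the color $\gamma$.
Every triangle contains all three colors, so some $x_i$ has color $\gamma$.
Its neighbor $y_i$ does not, so some $z\in\{z_i,z'_i\}$ does.
Then the contact vertices $a$, $x_i$ and $z$ of one copy of $H$ all have color $\gamma$, contrary to Lemma~\ref{lm-gadget}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bib-borodin13}
O.~V.~Borodin:
\emph{Colorings of plane graphs: a survey},
Discrete Math. \textbf{313} (2013), 517--539.

\bibitem{bib-borodin05+}
O.~V.~Borodin, A.~N.~Glebov, A.~Raspaud and M.~R.~Salavatipour:
\emph{Planar graphs without cycles of length from 4 to 7 are 3-colorable},
J.~Combin. Theory Ser.~B \textbf{93} (2005), 303--311.

\bibitem{bib-cohen17+}
V.~Cohen-Addad, M.~Hebdige, D.~Kr\'al', Z.~Li and E.~Salgado:
\emph{Steinberg's Conjecture is false},
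J.~Combin. Theory Ser.~B \textbf{122} (2017), 452--456; arXiv:1604.05108.

\bibitem{bib-havel69}
I.~Havel:
\emph{On a conjecture of B.~Gr\"unbaum},
J.~Combin. Theory \textbf{7} (1969), 184--186.

\bibitem{bib-steinberg93}
R.~Steinberg:
\emph{The state of the three color problem},
in: Quo Vadis, Graph Theory?, Ann. Discrete Math. \textbf{55} (1993), 211--248.

\end{thebibliography}

\end{document}
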